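\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\smallbreak}
\newcommand{\eor}{\hfill$\spadesuit$}
\newcommand{\RR}{{\bf R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{On $q$-convolutions of probability measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-convolution of Carnovale and Koornwinder does not preserve positivity on the whole line. I study whether any $q$-analogue does, allowing every dilation invariant product whose moments are polynomials in the moments of the factors. Suppose that such a product is commutative and positive, and that its Poisson law acquires one new positive atom at each order in the intensity. Then these atoms form an arithmetic or a geometric progression, and both cases occur. No positive product has a $q$-Poisson limit theorem. In particular the $q$-convolution of Biane and Anshelevich is not positive, which settles an open problem. On the other hand, there is a positive convolution whose central limit law is the $q$-Gaussian, and the high temperature convolution, which joins the classical convolution to the free one, is positive.
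\end{abstract}

\section{Introduction}

Starting from the braided Fourier theory of \cite{KM}, Carnovale and Koornwinder \cite{CK} defined a $q$-analogue of the convolution on the line, and Carnovale \cite{Ca} found algebras on which it is commutative and unital. There the product is governed by a $q$-binomial formula for the moments. One basic property of the classical convolution is lost. Two delta functions on the same half line have a nonnegative product (\cite[Section 4]{Ca}, see also \cite{KR}), but two on opposite half lines do not. Hence this product cannot be used to add real random variables. It is natural to ask whether some other $q$-analogue can.

The same question has been pursued in noncommutative probability, where one looks for a convolution that is classical at $q=1$ and free at $q=0$. Van Leeuwen and Maassen \cite{LM} showed that it cannot be obtained by adding functions of orthogonal $q$-Gaussian operators. Nica \cite{Ni} proposed a definition by means of cumulants, and Oravecz \cite{Or} showed that it is not positive. Anshelevich \cite{An1} gave a second definition, based on Biane's crossing number \cite{Bi}, which has the expected Gaussian and Poisson laws. Its positivity is listed as open in \cite[Problem 1]{BB}. The classification of universal products \cite{Sp} does not decide such questions, because a convolution need not come from a rule for all mixed moments.

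I consider all the products for which the moments of $\mu*\nu$ are homogeneous polynomials in the moments of $\mu$ and $\nu$. This class contains the three $q$-convolutions above. Positivity turns out to be a strong restriction on the Poisson laws. For small intensity $\la$, the classical Poisson law has a mass of order $\la^n$ at the point $n$, and its usual $q$-analogues have such a mass near $[n]_q$. The main result, Theorem \ref{main}, says that if the corresponding points $\al_1=1,\al_2,\ldots$ are positive and distinct, then for a commutative positive convolution
$$\al_n=n\quad\hbox{for all }n\ge1\qquad\hbox{or}\qquad\al_n=\al_2^{\,n-1}\quad\hbox{for all }n\ge1 .$$
So the only possible lattices are the classical one and a geometric one, like the lattice used in \cite{Ca}. Among all deformed oscillators with simple spectrum, only the undeformed one has Poisson laws coming from such a convolution (Corollary \ref{oscillator}). The points $[n]_q$ are excluded even if commutativity and associativity are given up. This answers the problem in \cite{BB} in the negative, and shows that no other choice of cumulants with the same Poisson laws can succeed (Theorem \ref{nogo}).

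The proof perturbs a Poisson law by changing the mass of one atom. Both signs are allowed, and this confines the interaction of two jumps to finitely many points. Counting zeros of Hankel determinants then leaves at most two points, which can be computed.

The last two Sections show what remains possible. For $0\le q<1$ I construct a commutative, associative, positive convolution whose central limit law is the $q$-Gaussian of \cite{BKS}. The same construction realizes the geometric case of the main result. Finally I prove that the high temperature convolution of \cite{BCG} and \cite{MP} is positive, a question left open in those papers. Thus a positive interpolation between the classical and the free convolution does exist. The main ingredient there is a theorem of Suffridge and Ruscheweyh on starlike functions; I am not aware that it has been applied to this question before.

\section{Definitions and Notations}

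For real $q$ put $[n]_q=1+q+\cdots+q^{n-1}$. Divided differences of a polynomial $f$ are written $f[x_0,\ldots,x_k]$. A {\em law} is a linear functional $\mu$ on $\RR[x]$ with $\mu(1)=1$, and $m_n(\mu)=\mu(x^n)$. A functional is {\em positive} if it is nonnegative on squares. By Hamburger's theorem this means that it is given by a positive measure on $\RR$.

\begin{definition}\label{conv}
A {\em convolution} is a binary operation $*$ on laws, with neutral element $\delta_0$, such that $m_n(\mu*\nu)$ is a polynomial in the $m_k(\mu)$ and $m_k(\nu)$, $k\ge1$, homogeneous of weight $n$ when $m_k$ has weight $k$. It is {\em positive} if $\mu*\nu$ is positive for all finitely supported probability measures $\mu$ and $\nu$.
\end{definition}
Homogeneity says that $*$ commutes with dilations. By Gauss quadrature, a positive convolution maps all pairs of positive laws to positive laws. Since $\delta_0$ is neutral,
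\begin{equation}\label{expand}
m_n(\mu*\nu)=m_n(\mu)+m_n(\nu)+\sum_{k=1}^{n-1}c_{n,k}\,m_k(\mu)\,m_{n-k}(\nu)+R_n\qquad(n\ge1),
\end{equation}
where each monomial of $R_n$ has at least three factors.

\begin{example}\rm
The identity $\mu_\gamma(f*_\gamma g)=\mu_\gamma(f)\mu_\gamma(g)$ of \cite{CK,Ca}, written for the ordinary moments, defines the convolution
$$m_n(\mu*\nu)=\sum_{k=0}^n\genfrac{[}{]}{0pt}{}{n}{k}_q\,q^{-k(n-k)}\,m_k(\mu)\,m_{n-k}(\nu).$$
It is affine in each argument. The only positive convolution with this property is the classical one. Indeed, $\delta_a*\delta_b$ has mean $a+b$ and variance $(c_{2,1}-2)ab$, so positivity forces $c_{2,1}=2$ and $\delta_a*\delta_b=\delta_{a+b}$. A positive deformation must therefore be nonlinear.\eor
\end{example}

A system of {\em cumulants} is a sequence of polynomials $r_n=m_n+(\hbox{products of lower moments})$, homogeneous of weight $n$. The rule $r_n(\mu*\nu)=r_n(\mu)+r_n(\nu)$ defines a commutative and associative convolution.

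\begin{definition}\label{poisson}
A {\em Poisson family} for $*$ is a family of laws $\pi_\la$, $\la\ge0$, with moments analytic at $\la=0$, such that $\pi_\la*\pi_\la=\pi_{2\la}$ and $m_n(\pi_\la)=\la+O(\la^2)$ for $n\ge1$. It is {\em of Charlier type} if, for $\la\downarrow0$, its monic orthogonal polynomials $P_n(x;\la)$ exist and satisfy
$$xP_n=P_{n+1}+a_nP_n+b_nP_{n-1},\qquad a_n=\al_n+O(\la),\quad b_n=\be_n\la+O(\la^2),$$
with $\be_n>0$ for $n\ge1$. The numbers $\al_n$ are its {\em nodes}.
\end{definition}
One always has $\al_0=0$ and $\al_1=\be_1=1$. For a convolution given by cumulants, the laws with all cumulants equal to $\la$ form a Poisson family. They are the limits, in moments, of the $k$-th powers of $(1-\la/k)\delta_0+(\la/k)\delta_1$.

\begin{example}\label{osc}\rm
Let $\om_0=0$, $\om_1=1$ and $\om_n>0$ for $n\ge2$. The associated deformed oscillator is the operator $Ae_n=\sqrt{\om_n}\,e_{n-1}$ on an orthonormal basis. Its {\em Poisson laws} are the distributions of $(A^*+\sqrt\la)(A+\sqrt\la)$ in the state $e_0$. They have
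$$a_n=\la+\om_n,\qquad b_n=\la\,\om_n .$$
The choices $\om_n=n$ and $\om_n=1$ give the classical and the free Poisson laws, and $\om_n=[n]_q$ gives the $q$-Poisson laws of \cite{SY}.\eor
\end{example}

\begin{example}\label{BA}\rm
Join consecutive elements in each block of a partition $\cal V$ of $\{1,\ldots,n\}$ by an arc, and let ${\rm cr}({\cal V})$ be the number of crossing pairs of arcs. The {\em $q$-convolution of Biane and Anshelevich} is given by the cumulants defined by
$$m_n=\sum_{\cal V}q^{{\rm cr}({\cal V})}\prod_{V\in{\cal V}}r_{|V|}.$$
Its Poisson family is that of Example \ref{osc} with $\om_n=[n]_q$, see \cite{Bi,An1}.\eor
\end{example}

\section{Properties of positive convolutions}

In this Section $*$ is a positive convolution with a Poisson family $\pi_\la$ of Charlier type. Neither commutativity nor associativity is assumed. Put
$$s=\al_2,\qquad\phi_n(x)=\prod_{k=0}^{n-1}(x-\al_k),\qquad h_n=\pi_\la(P_n^2)=b_1\cdots b_n .$$
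Then $P_n=\phi_n+O(\la)$ coefficientwise, and $h_n$ is of exact order $\la^n$. Let $J$ be multiplication by $x$ in the orthonormal basis $e_n=P_n/\sqrt{h_n}$. For a polynomial $f$ and $j\le k$,
\begin{equation}\label{paths}
\langle f(J)e_j,e_k\rangle=\sqrt{b_{j+1}\cdots b_k}\,\bigl(f[\al_j,\ldots,\al_k]+O(\la)\bigr).
\end{equation}
To see this, write an entry of $J^n$ as a sum over paths from $j$ to $k$. The paths without down steps give the divided difference, and each down step costs a factor $O(\la)$.

For real $a,b$ define functionals $B_{a,b}$ and $N_{a,b}$ by
$$B_{a,b}(x^n)=\sum_{k=1}^{n-1}c_{n,k}\,a^kb^{n-k},\qquad
a^2b^2\,N_{a,b}(f)=B_{a,b}\bigl(x^2(x-a)^2(x-b)^2f\bigr).$$
They describe the interaction of two rare jumps of sizes $a$ and $b$.

\begin{lemma}\label{two}
$N_{a,b}(x^n)$ is a homogeneous polynomial of degree $n+2$ in $a,b$, and $N_{a,b}$ is positive for all real $a,b$. Moreover,
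\begin{equation}\label{diag}
B_{1,1}\bigl(x^2(x-1)^2f^2\bigr)=2\be_2f(s)^2,\qquad N_{1,1}=2\be_2(s-1)^2\,\delta_s .
\end{equation}
\end{lemma}
\Proof Let $\mu=(1-p)\delta_0+p\delta_a$, $\nu=(1-p)\delta_0+p\delta_b$ and $g=x^2(x-a)^2(x-b)^2f^2$. By (\ref{expand}), $(\mu*\nu)(g)=p^2B_{a,b}(g)+O(p^3)$. Thus $B_{a,b}(g)$ is a nonnegative polynomial in $a,b$. It is divisible by $ab$, hence by $a^2b^2$. The first statements follow because squares span $\RR[x]$.

Let now $F=x(x-1)f$. The component of $F(J)e_0$ along $e_0$ is $\pi_\la(F)=O(\la^2)$. Using (\ref{paths}) for the other components we get $\pi_\la(F^2)=\be_2\la^2f(s)^2+O(\la^3)$. By (\ref{expand}), $\pi_{2\la}(F^2)-2\pi_\la(F^2)=\la^2B_{1,1}(F^2)+O(\la^3)$. This gives the first formula, and the second follows on replacing $f$ by $(x-1)f$.\eop

\begin{proposition}\label{key}
Let $j\ge2$ and $\al_j\ne0$.
\begin{enumerate}
\item $s\,\al_j=\al_k$ for some $k\ne j$ with $1\le k\le2j$.
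\item $N_{1,\al_j}$ is a measure carried by $\{\al_k\mid 2\le k\le j+1,\ k\ne j\}$.
\end{enumerate}
\end{proposition}
\Proof Let $\hat\pi_\la$ be the Gauss quadrature of $\pi_\la$ with $3j+2$ points. It agrees with $\pi_\la$ up to degree $6j+3$, and its support stays bounded as $\la\downarrow0$. Hence there is $y_0>0$ such that
$$\mu_y=\bigl(1+y(P_j^2-h_j)\bigr)\,\hat\pi_\la$$
is a probability measure for $|y|\le y_0$ and all small $\la$. Put $\eta(f)=\langle f(J)e_j,e_j\rangle$. Up to degree $4j+2$ we have $\mu_y=\pi_\la+yh_j(\eta-\pi_\la)$, so that
$$m_k(\mu_y)=m_k(\pi_\la)+yh_j\bigl(\al_j^k+O(\la)\bigr),\qquad 1\le k\le4j+2 .$$
Let $n\le2j+1$ and $g=P_n(x;2\la)^2$, so that $\pi_{2\la}(g)=O(\la^n)$. We insert the moments of $\mu_y$ and $\mu_{y'}$ in (\ref{expand}). All of them are $O(\la)$. The remainders in (\ref{expand}) therefore contribute $O(\la^{j+2})$ to the terms of degree one in $(y,y')$, and $O(\la^{2j+1})$ to the terms of higher degree. We obtain
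\begin{equation}\label{theta}
0\le(\mu_y*\mu_{y'})(g)=Ly+L'y'+yy'h_j^2\,B_{\al_j,\al_j}(\phi_n^2)+O(\la^n),
\end{equation}
where $L$ and $L'$ do not depend on $y,y'$, and
$$L'=h_j\bigl(\eta(g)-\pi_\la(g)+\la B_{1,\al_j}(\phi_n^2)+O(\la^2)\bigr).$$

For statement {\sl 1} take $n=2j+1$ and add the inequalities (\ref{theta}) for $(y_0,-y_0)$ and $(-y_0,y_0)$. The linear terms cancel, and letting $\la\downarrow0$ gives $B_{\al_j,\al_j}(\phi_{2j+1}^2)\le0$. By homogeneity and (\ref{diag}) this number equals
$$B_{1,1}\bigl(\phi_{2j+1}(\al_jx)^2\bigr)=2\be_2\,\al_j^4\prod_{1\le k\le2j,\ k\ne j}(s\al_j-\al_k)^2,$$
so one of the factors vanishes.

For statement {\sl 2} take $n=j+2$. The polynomial $\phi_{j+2}$ is divisible by $(x-\al_{j-1})(x-\al_j)(x-\al_{j+1})$ and by $x(x-1)$. By (\ref{paths}) the vectors $\phi_{j+2}(J)e_j$ and $\phi_{j+2}(J)e_0$ are $O(\la)$. The same then holds with $P_{j+2}(x;2\la)$ in place of $\phi_{j+2}$, so $\eta(g)$ and $\pi_\la(g)$ are $O(\la^2)$. Now (\ref{theta}) with $y=0$ and $y'=-y_0$ gives $B_{1,\al_j}(\phi_{j+2}^2)\le0$. This says that the positive functional $N_{1,\al_j}$ vanishes on the square of $\prod_{2\le k\le j+1,\,k\ne j}(x-\al_k)$.\eop

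\section{The nodes of a Poisson family}

In this Section I prove the main result.

\begin{theorem}\label{main}
Let $*$ be a commutative positive convolution with a Poisson family of Charlier type whose nodes $\al_1,\al_2,\ldots$ are positive and distinct. Put $s=\al_2$. Then one of the following holds:
\begin{enumerate}
\item $\al_n=n$ for every $n\ge1$;
\item $\al_n=s^{n-1}$ for every $n\ge1$, and $3\be_3\ge(1+s)^2\be_2$.
\end{enumerate}
\end{theorem}
\Proof Put $t=\al_3$, $N_b=N_{1,b}$ and $n_k(b)=N_b(x^k)$, a polynomial of degree at most $k+2$. Commutativity gives
\begin{equation}\label{sym}
n_k(b)=b^{k+2}\,n_k(1/b).
\end{equation}
In particular $n_0(b)=d_1(1+b)^2+d_2(1-b)^2$, where $d_1>0$ and $d_2\ge0$ by Lemma \ref{two}. So $N_b\ne0$ for $b>0$. By Lemma \ref{two}, Proposition \ref{key} and (\ref{sym}):
\begin{itemize}
\item $N_1$, $N_s$ and $N_{1/s}$ have a single atom, at $s$, $t$ and $t/s$ respectively;
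\item $N_t$ is carried by $\{s,\al_4\}$;
\item $s^2=t$ or $s^2=\al_4$.
\end{itemize}
It follows that $t\ne1/s$. Otherwise $\al_4=s^2$, and the atom $s^{-2}$ of $N_t$ would be $s$ or $s^2$, whereas $s>0$ and $s\ne1$.

\smallbreak\noindent{\em Step 1: every $N_b$ has at most two atoms.}
Let $\Delta_r(b)=\det(n_{i+k}(b))_{0\le i,k<r}$. Then $\deg\Delta_2\le6$ and $\deg\Delta_3\le12$. Suppose that a polynomial matrix is positive semidefinite for all real $b$ and has a kernel of dimension $d$ at $b_0$. In a basis adapted to this kernel, the corresponding diagonal block is $O((b-b_0)^2)$ and the off-diagonal blocks are $O(b-b_0)$. So the determinant vanishes at $b_0$ to order at least $2d$.

Therefore $\Delta_3$ has zeros of order at least four at $1$, $s$ and $1/s$, and a further zero at $t$. It vanishes identically, which proves the claim. In the same way
$$\Delta_2(b)=C\,(b-1)^2(b-s)^2(sb-1)^2,\qquad C\ge0 .$$

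\smallbreak\noindent{\em Step 2: the case $C=0$.}
For $b>0$ the measure $N_b$ has a single atom $\xi(b)=n_1(b)/n_0(b)$. Since $n_0\xi^k=n_k$ is a polynomial for every $k$, so is $\xi$. By (\ref{sym}), $\xi(b)=u(1+b)$, and $2u=s$. As $\xi$ is injective, statement {\sl 2} of Proposition \ref{key} gives $\al_{j+1}=\xi(\al_j)$ by induction on $j$. Thus $t=u+2u^2$ and $\al_4=u+u^2+2u^3$. One of these equals $4u^2$, which forces $u=1/2$ or $u=1$. Since $s\ne1$ we have $u=1$, and $\al_n=n$.

\smallbreak\noindent{\em Step 3: if $C>0$ then $t=s^2$.}
For real $b\notin\{1,s,1/s\}$ the measure $N_b$ now has exactly two atoms. They are the roots of a monic quadratic $\Phi(x,b)$ with coefficients rational in $b$. The vectors $(n_k,n_{k+1})$ span a submodule of $\RR[b]^2$ which is free of rank two and stable under the companion matrix of $\Phi$. Hence the coefficients of $\Phi$ are polynomials, and by (\ref{sym})
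$$\Phi(x,b)=x^2-\ell\,x(1+b)+A(1+b)^2+Db$$
for some constants $\ell,A,D$. By continuity $N_b(\Phi(x,b)^2)=0$ for all $b$, so an atom of $N_b$ is always a root. In particular
$$\Phi(s,1)=\Phi(t,s)=0,\qquad\Phi(x,t)=(x-s)(x-\al_4).$$
If $\Phi(c,b)$ vanishes identically in $b$ for some $c>0$, comparison of coefficients gives $\Phi=(x-c)(x-cb)$. The relations above then give $c=s$ and $t=s^2$.

Suppose that $t\ne s^2$, so that $\al_4=s^2$. Then $\Phi(s,b)$ is a nonzero polynomial in $b$ with roots $1$ and $t$, and so $s$ is not an atom of $N_{s^2}$. The two atoms of $N_{s^2}$ lie in $\{s,t,\al_5\}$, hence $t$ is one of them. We have obtained
$$\Phi(x,t)=(x-s)(x-s^2),\quad\Phi(s,b)=A(b-1)(b-t),\quad\Phi(t,b)=A(b-s)(b-s^2).$$
Comparing coefficients,
\begin{align*}
\ell(1+t)&=s+s^2,& A(t-1)&=s(s-\ell),\\
\ell(t-s)&=A(s+s^2-1-t),& A(s^3-1)&=t(t-\ell).
\end{align*}
The first line gives $A=s^2(t-s)/(t^2-1)$. The second line then becomes
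$$t=\frac{s^3+s^2+1}{1+2s},\qquad s^2(s^3-1)=t(t-1)(t+s+1).$$
Eliminating $t$ we find $s(1+2s)^3=(s^3+s^2+1)(s+2)^2$, that is, $(s^3-1)(s+1)(s-4)=0$. So $s=4$, $t=9$, $A=1$ and $D=-4$. But then $\Phi(x,-1)=x^2+4$ has no real root, although $N_{-1}$ has two atoms. This contradiction shows that $t=s^2$.

\smallbreak\noindent{\em Step 4: the nodes for $C>0$.}
Now $\Phi(s,b)$ vanishes at $b=1$, $s^2$ and $1/s$, hence identically, and $\Phi=(x-s)(x-sb)$. Suppose that $j\ge3$ and $\al_k=s^{k-1}$ for $1\le k\le j$. Then $s^j$ is an atom of $N_{\al_j}$, and Proposition \ref{key} gives $\al_{j+1}=s^j$.

Let $W(b)$ be the mass of $N_b$ at $sb$, for $b\ne1$. From $s(b-1)W=n_1-sn_0$ and (\ref{diag}) we see that $W$ is a polynomial of degree at most two. It is nonnegative and vanishes at $1/s$, so $W=w(sb-1)^2$. By (\ref{sym}) the mass at $s$ is $w(s-b)^2$, and (\ref{diag}) gives $w=\be_2$. Therefore
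\begin{equation}\label{mass}
B_{1,s}(\phi_3^2)=s^2n_0(s)=\be_2\,s^2(s^2-1)^2 .
\end{equation}

\smallbreak\noindent{\em Step 5: the inequality.}
Let $\sum_{k=0}^3c_k\delta_{x_k}$ be the four point Gauss quadrature of $\pi_\la$. Since the nodes are distinct, $x_k=\al_k+O(\la)$, and the corresponding unit eigenvector of the truncation of $J$ tends to $e_k$ up to sign. Its $k$-th component is $\sqrt{c_k/h_k}\,P_k(x_k)$, so $c_k\sim h_k/\phi_k(\al_k)^2$.

Let $\mu=(c_0\delta_{x_0}+c_1\delta_{x_1})/(c_0+c_1)$ and $g=P_3(x;2\la)^2$. Then $m_k(\mu)=m_k(\pi_\la)-c_2s^k+O(\la^3)$ for $1\le k\le6$. Since $g(x_k)=O(\la^2)$ for $k\le2$, we also have $\mu(g)-\pi_\la(g)=-h_3+o(\la^3)$. Finally $\pi_{2\la}(g)\sim8h_3$. By (\ref{expand}) and (\ref{mass}),
\begin{align*}
0\le(\mu*\mu)(g)&=8h_3-2h_3-2\la c_2B_{1,s}(\phi_3^2)+o(\la^3)\\
&=2\be_2\la^3\bigl(3\be_3-(1+s)^2\be_2\bigr)+o(\la^3).
\end{align*}
Letting $\la\downarrow0$ gives the inequality.\eop

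\begin{corollary}\label{oscillator}
Suppose that the numbers $\om_n$ in Example \ref{osc} are distinct. The Poisson laws of the oscillator form a Poisson family for some commutative positive convolution if and only if $\om_n=n$ for every $n$.
\end{corollary}
\Proof Here $\al_n=\be_n=\om_n$. In the second case of Theorem \ref{main} we would have $3s\ge(1+s)^2$, which is false for every real $s$. The first case is realized by the classical convolution.\eop

\section{$q$-Poisson laws}

For the usual $q$-analogues, statement {\sl 1} of Proposition \ref{key} is already enough, and no algebraic property of the product is needed.

\begin{theorem}\label{nogo}
No positive convolution has a Poisson family of Charlier type with nodes
$$\al_n=[n]_q\quad(q>-1,\ q\ne0,1)\qquad\hbox{or}\qquad\al_n=q^{n-1}[n]_q\quad(q>0,\ q\ne1).$$
In particular, for $q>-1$ the $q$-convolution of Biane and Anshelevich is positive if and only if $q=0$ or $q=1$.
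\end{theorem}
\Proof By Proposition \ref{key} with $j=2$, one of $\al_2^2-1$, $\al_2^2-\al_3$, $\al_2^2-\al_4$ vanishes. For the first sequence these numbers are $q(2+q)$, $q$ and $q(1-q^2)$, and none is zero.

For the second sequence the last two are $q^3$ and $q^2(1+q)(1-q^3)$, so $\al_2=1$. The ratio $\al_{n+1}/\al_n=q(q+1/[n]_q)$ is strictly decreasing, hence $\al_1=\al_2>\al_3>\al_4>\cdots$. This contradicts Proposition \ref{key} for $j=3$.

The last statement follows from Example \ref{BA}. For $q=0$ and $q=1$ one has the free and the classical convolution.\eop

\begin{remark}\rm
For the convolution of Biane and Anshelevich, the proof produces two probability measures on $[0,\infty)$, with at most eight atoms each, whose product is negative on the square of a polynomial of degree five. So this convolution, unlike that of \cite{CK,Ca}, is not positive even on a half line.

The second sequence in Theorem \ref{nogo} belongs to the oscillators for which $A+A^*$ is the Jacobi matrix of the discrete $q$-Hermite I polynomials ($q<1$) or, with base $1/q$, of the discrete $q$-Hermite II polynomials ($q>1$), up to a dilation \cite{KS}. Their weights are the two $q$-Gaussians of \cite{Ca}.\eor
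\end{remark}

\begin{remark}\rm
Some regularity in the moments has to be assumed. For $|q|<1$, multiplying $a_n-a_0$ and $b_n$ by $[n]_q$ defines a bijection of the set of compactly supported probability measures. It transports the free convolution to a product under which the $q$-Poisson laws form a semigroup. For $q\ne0$ the moments of this product cannot be polynomials in those of the factors.\eor
\end{remark}

\section{Convolution and the $q$-Gaussian}

In this Section I show that the central limit theorem, unlike the Poisson limit theorem, can be deformed in the expected way. Here the $q$-Gaussian is the law of \cite{BKS}, with $a_n=0$ and $b_n=[n]_q$.

Let $\vartheta$ be a finite positive measure on $[0,1]$. Define $w_0=0$ and $w_{n+1}-w_n=\int\rho^n\,d\vartheta(\rho)$, and define monic polynomials by $p_0=1$ and
$$xp_n(x;v)=p_{n+1}(x;v)+v\,w_n\,p_{n-1}(x;v).$$
For $0<v\le V$ let $E_{v,V}$ be the linear map sending $p_n(x;V)$ to $p_n(x;v)$.

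\begin{lemma}\label{mehler}
$E_{v,V}$ preserves the cone of polynomials that are nonnegative on $\RR$.
\end{lemma}
\Proof Write $p_n=p_n(x;1)$, let $Kp_n=np_n$, and let $X$ be multiplication by $x$. Up to dilations $E_{v,V}$ is $\rho^K$ with $\rho=\sqrt{v/V}$. The recurrence gives
\begin{equation}\label{comm}
KX^2-2XKX+X^2K=-2\int\rho^K\,d\vartheta(\rho).
\end{equation}
Let $C_n$ be the cone of nonnegative polynomials of degree at most $2n$. We prove by induction on $n$ that $\rho^KC_n\subset C_n$ for $0\le\rho\le1$, the case $n=0$ being clear.

By the criterion of \cite{SV}, $e^{-\tau K}$ preserves $C_n$ for all $\tau\ge0$ provided that $\psi(Kf)\le0$ whenever $f\in C_n$, $\psi$ is in the dual cone and $\psi(f)=0$. The dual cone is generated by the point evaluations and the coefficient of $x^{2n}$. For the latter the condition holds because $K$ does not raise degrees. If $f(x_0)=0$, then $f=(x-x_0)^2g$ with $g\in C_{n-1}$. By (\ref{comm}) and the induction hypothesis,
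$$(Kf)(x_0)=-2\int(\rho^Kg)(x_0)\,d\vartheta(\rho)\le0 .$$
The value $\rho=0$ follows by continuity.\eop

For a law $\mu$ with mean $m$, define a functional $\sigma_\mu$ by the identity of formal series in $1/z$
$$\mu\Bigl(\frac1{z+m-x}\Bigr)=\Bigl(z-\sigma_\mu\Bigl(\frac1{z-x}\Bigr)\Bigr)^{-1}.$$
Then $\sigma_\mu(1)$ is the variance $v$ of $\mu$. It is classical that $\mu$ is positive if and only if $\sigma_\mu$ is. For $v>0$ the Jacobi matrix of $\sigma_\mu/v$ is obtained from that of the centred law by deleting the first row and column. The polynomials
$$r_1(\mu)=m,\qquad r_{n+2}(\mu)=\sigma_\mu\bigl(p_n(x;v)\bigr)\quad(n\ge0)$$
form a system of cumulants. Let $*_\vartheta$ be the associated convolution. It is commutative and associative, and $\delta_a*_\vartheta\mu$ is the translate of $\mu$ by $a$.

\begin{theorem}
The convolution $*_\vartheta$ is positive. If $\vartheta=\delta_0+q\,\delta_q$ with $0\le q<1$, it is an operation on compactly supported probability measures, and its central limit law is the $q$-Gaussian.
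\end{theorem}
\Proof Let $\mu,\nu$ be positive with variances $v,v'$. If one variance is zero, the product is a translation. Otherwise put $V=v+v'$. Additivity of the cumulants means that
$$\sigma_{\mu*_\vartheta\nu}=\sigma_\mu\circ E_{v,V}+\sigma_\nu\circ E_{v',V},$$
which is positive by Lemma \ref{mehler}.

For the given $\vartheta$ one has $w_n=[n+1]_q$ for $n\ge1$, a bounded sequence. By the recurrence, the coefficients of $x^n$ in the basis $p_k(x;V)$, and the values of $p_n(x;v)$ on a compact set, grow at most exponentially in $n$. So do the moments of $\sigma_{\mu*_\vartheta\nu}$ if $\mu$ and $\nu$ have compact support. Hence the product has compact support.

If $\mu$ is the $q$-Gaussian, then $\sigma_\mu$ is the orthogonality measure of the $p_n(x;1)$, so $r_n(\mu)=\delta_{n,2}$. Let $\nu$ be centred with variance one. Its $k$-th power, dilated by $k^{-1/2}$, has cumulants $k^{1-n/2}r_n(\nu)$, and these tend to $\delta_{n,2}$.\eop

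\begin{example}\rm
Let $\vartheta=\delta_q$ with $0<q<1$, so that $w_n=[n]_q$. For the Poisson family, $\sigma_{\pi_\la}(p_n(x;\la))=\la$ for all $n$. By the $q$-binomial theorem $\sigma_{\pi_\la}$ vanishes on
$$Q_n=\sum_{k=0}^n(-1)^kq^{\binom k2}\genfrac{[}{]}{0pt}{}{n}{k}_q\,p_{n-k}(x;\la),\qquad n\ge1 .$$
These are rescaled continuous big $q$-Hermite polynomials \cite{KS}, and $xQ_n=Q_{n+1}+q^nQ_n+\la[n]_qQ_{n-1}$. Hence $\pi_\la$ is of Charlier type with nodes $\al_n=q^{n-1}$ for $n\ge1$. The second case of Theorem \ref{main} therefore occurs for every ratio in $(0,1)$. I do not know whether ratios greater than one occur.\eor
\end{example}

\begin{remark}\rm
The construction is modelled on the conditionally free convolution of \cite{BLS}, which corresponds to $\vartheta=\delta_0$ with a semicircle as second law. For $w_n=[n]_q$, the maps $E_{v,V}$ are the transition operators of the $q$-Brownian motion of \cite{BKS}, whose generator was computed in \cite{An2}. The convolutions with $\vartheta=\delta_0+q\delta_q$ have the right central limit laws, but they do not reduce to the free and the classical convolution at $q=0$ and $q=1$.\eor
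\end{remark}

\section{Between classical and free convolution}

Fix $c>0$. For a law $\mu$, possibly with complex moments, define a law $\mu^\sharp$ by the Markov--Krein relation between formal series
\begin{equation}\label{MK}
\mu^\sharp\bigl((1-zx)^{-c}\bigr)=\exp\Bigl(c\sum_{n\ge1}\frac{m_n(\mu)}{n}z^n\Bigr).
\end{equation}
The map $\mu\maps\mu^\sharp$ is a bijection, given by polynomials in the moments in both directions. It commutes with complex affine changes of the variable $x$. The {\em high temperature convolution} $\boxplus_c$ of \cite{BCG,MP} is defined by requiring that $(\mu\boxplus_c\nu)^\sharp$ be the classical convolution of $\mu^\sharp$ and $\nu^\sharp$. It is a commutative and associative convolution in the sense of Definition \ref{conv}. As shown in those papers, it tends to the classical convolution for $c\to0$ and to the free one for $c\to\infty$.

I use the following theorem of Suffridge \cite{Su} and Ruscheweyh \cite{Ru}. Let $\al<1$. A function $f=z+\cdots$ on the unit disk is called {\em prestarlike of order $\al$} if its Hadamard product $F$ with $z(1-z)^{2\al-2}$ satisfies ${\rm Re}(zF'/F)>\al$. The theorem says that these functions are closed under the Hadamard product.

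Take $\al=1-c/2$. By the Herglotz formula, the admissible $F$ are exactly $z$ times the right hand side of (\ref{MK}), for probability measures $\mu$ on the circle $|\zeta|=1$ with $m_n(\mu)=\int\zeta^n\,d\mu$. Then $f=\sum_n m_n(\mu^\sharp)z^{n+1}$. So for any two probability measures $\mu,\nu$ on the circle there is a third one, $\eta$, with
\begin{equation}\label{circle}
m_n(\eta^\sharp)=m_n(\mu^\sharp)\,m_n(\nu^\sharp)\qquad(n\ge0).
\end{equation}

\begin{theorem}
For every $c>0$, if $\mu$ and $\nu$ are compactly supported probability measures on $\RR$, then so is $\mu\boxplus_c\nu$. In particular $\boxplus_c$ is positive.
\end{theorem}
\Proof Let $\mu,\nu$ be supported in $[-M,M]$. For $0<\ep\le1$ let $\mu_\ep,\nu_\ep$ be their images under $x\mapsto\zeta=e^{i\ep x}$, and let $\eta_\ep$ be given by (\ref{circle}). From now on we take all moments in the affine coordinate $\xi=(\zeta-1)/(i\ep)$. The circle lies in ${\rm Im}\,\xi\ge0$, and (\ref{circle}) becomes
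$$m_n(\eta_\ep^\sharp)=(\mu_\ep^\sharp\otimes\nu_\ep^\sharp)\bigl((\xi+\xi'+i\ep\xi\xi')^n\bigr).$$
As $\ep\to0$ the moments of $\mu_\ep$ and $\nu_\ep$ tend to those of $\mu$ and $\nu$. Hence $m_n(\eta_\ep)$ tends to the real number $m_n(\mu\boxplus_c\nu)$.

We need a uniform bound. On the supports of $\mu_\ep$ and $\nu_\ep$ we have $|\xi|\le M$. Majorizing (\ref{MK}) coefficientwise by $(1-Mz)^{-c}$ gives $|m_n(\mu_\ep^\sharp)|\le M^n$, and similarly for $\nu_\ep$. Thus $|m_n(\eta_\ep^\sharp)|\le(2M+M^2)^n$. The series (\ref{MK}) for $\eta_\ep$ is then within $1/2$ of $1$ on a disk independent of $\ep$. Taking its logarithm we get $|m_n(\eta_\ep)|\le R^n$, with $R$ independent of $\ep$.

On the half plane ${\rm Im}\,z<0$ put $G_\ep(z)=\int(z-\xi)^{-1}d\eta_\ep$. Then ${\rm Im}\,G_\ep>0$ and $|G_\ep(z)|\le1/|{\rm Im}\,z|$. The expansion $G_\ep(z)=\sum_nm_n(\eta_\ep)z^{-n-1}$ holds there for large $|z|$, hence for $|z|>R$ by analytic continuation. By Montel's theorem a subsequence converges to a function $G$ with ${\rm Im}\,G\ge0$ on the lower half plane and
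$$G(z)=\sum_{n\ge0}m_n(\mu\boxplus_c\nu)\,z^{-n-1}\qquad(|z|>R).$$
By Nevanlinna's theorem $G$ is the Cauchy transform of a probability measure. Since the coefficients are real, Stieltjes inversion shows that this measure is supported in $[-R,R]$. It therefore has the required moments.\eop

\end{document}
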